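\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Crys}{\mathrm{Crys}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\JH}{\mathrm{JH}}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title{Semistable lattices and convergent isocrystals\\
on simply connected varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Esnault and Shiho proved de Jong's conjecture for convergent isocrystals under
a condition on ranks and on the slopes of the cotangent bundle. We give a
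shorter proof of their theorem. We find semistable lattices by minimizing a
degree, and we read off stratified bundles from their Jordan--H\"older factors.
\end{abstract}

\tableofcontents

\section*{Introduction}

By a theorem of Mal\v{c}ev \cite{Mal} and Grothendieck \cite{Gro}, a connected
smooth projective complex variety without non-trivial finite \'etale coverings
carries only constant flat bundles. Over an algebraically closed field $k$ of
characteristic $p>0$, flat bundles have several analogues. For stratified
bundles, the corresponding statement was conjectured by Gieseker \cite{Gie} and
proved by Esnault and Mehta \cite{EM}. For isocrystals, it is a conjecture of
de Jong. After work of Shiho \cite{Shi} on liftable varieties, Esnault and Shiho
\cite{ES} established the following cases.

\begin{thm}[Esnault--Shiho]\label{intro}
Let $X$ be a connected smooth projective variety over $k$ whose \'etale
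fundamental group is trivial, and let $\cE$ be a convergent isocrystal on $X$.
Then $\cE$ is constant in each of the following cases:
\begin{itemize}
\item[(1)] $\cE$ is an iterated extension of convergent isocrystals of rank $1$;
\item[(2)] $\mu_{\max}(\Omega^1_X)\le 0$.
\end{itemize}
\end{thm}

Their full result, recalled as Theorem~\ref{thm2}, also allows small positive
values of $\mu_{\max}(\Omega^1_X)$. The purpose of this article is to give a
simpler proof of it.

\medskip

The proof in \cite{ES} starts from a crystalline version of Langton's
algorithm, which produces semistable lattices. Their reductions modulo $p$ have
vanishing Chern classes, so Langer's structure theorem filters them by stable
bundles. A study of the Verschiebung on the moduli spaces of such bundles,
together with \cite{EM}, gives a uniform power of Frobenius which trivializes
the reductions. One concludes by deformation theory and a limit over infinitely
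many lattices. The sequel \cite{ESChern} adapts this proof to isocrystals with
locally free lattices.

We keep the general plan and change its two main steps.

First, we obtain a semistable lattice as a sublattice $L'$ of a fixed lattice
$L$ for which $\deg(L/L')$ is minimal (Proposition~\ref{prop:min}). The minimum
exists because a bundle with a connection modulo $p^m$ has degree divisible by
$p^m$. No limiting quotient has to be constructed, and the isocrystal need not
be irreducible.

Second, we observe that the Jordan--H\"older factors of the reduction of a
semistable lattice depend only on the isocrystal. Along the Frobenius divisions
of $\cE$ their number eventually stops changing. From then on the factors form
stratified bundles, to which \cite{EM} applies directly
(Proposition~\ref{prop:unip}). This removes the moduli spaces, the Verschiebung,
the higher Chern classes and Langer's structure theorem from the argument. The
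theorem of Esnault and Mehta remains an input, as it is in \cite{ES}.

It then remains to lift a basis of a single lattice
(Proposition~\ref{prop:const}), which takes only the connecting maps for
$\mathrm{Ext}^1$.

\medskip

Several ingredients have earlier sources. Counting stable factors along a
Frobenius tower is a device of \cite[\S2]{EM}, also used in
\cite[Prop.~3.4]{ES}. Lemma~\ref{lem:two} is an argument of Brauer--Nesbitt
type, and its first part appears in the proof of \cite[Prop.~3.1]{ES}. Killing
obstructions by Frobenius is taken from \cite[Props.~3.3, 3.7]{ES}. We recall
from the proof of \cite[Thm.~1.2]{ESChern} the idea that one lattice suffices
once $H^1_{\crys}(X/W)=0$, and we claim no novelty for it.
Proposition~\ref{prop:min} is a theorem of Langton type (see \cite{Lgt},
\cite[Thm.~5.1]{LanLie}, \cite[Prop.~4.1]{ES}). Choosing a model by minimizing
an invariant is familiar from geometric invariant theory, for instance from
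\cite{Kol}. Finally, Proposition~\ref{prop:mr} is the argument of Mehta and
Ramanathan \cite{MR} as refined in \cite[Prop.~4.2]{ES}. All of these steps are
proved below, and no result of \cite{ES}, \cite{ESChern} or \cite{Shi} is
assumed.

\section{Preliminaries}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $W$ be
its Witt ring, and put $W_n=W/p^n$ and $K=W[1/p]$. Let $X$ be a connected smooth
projective variety over $k$ of dimension $d\ge1$, with absolute Frobenius $F$.
Degrees and slopes refer to a fixed very ample line bundle $\cO_X(1)$.

\medskip

We denote by $\Crys(X/W)$ the category of crystals of finite presentation, by
$\cO$ the structure crystal, and we put $\cO_n=\cO/p^n$. On an affine open
subset with a smooth formal lift $\mathrm{Spf}\,A$, a crystal is a finite
$A$-module with a topologically quasi-nilpotent integrable connection, and
kernels and cokernels are those of modules (\cite[Thm.~6.6]{BO},
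\cite[IV, 1.7]{Ber}). Hence $\Crys(X/W)$ is a noetherian abelian category on
which $F^*$ is exact. Its objects killed by $p^n$ are the crystals on $X/W_n$.

A \emph{crystal over $k$} is a crystal killed by $p$. It is a coherent sheaf
with a connection, and its subcrystals are the horizontal coherent subsheaves.
For any coherent sheaf $G$, the canonical connection makes $F^*G$ a crystal over
$k$. By Cartier descent \cite[Thm.~5.1]{Katz}, its subcrystals are the pullbacks
of the subsheaves of $G$. When $G$ is itself a crystal over $k$, this
construction gives its pullback as a crystal, which therefore depends only on
the underlying sheaf.

Isocrystals are the objects of $\Crys(X/W)_\Q$. An isocrystal is
\emph{constant} if it is a direct sum of copies of $\Q\otimes\cO$. A
\emph{lattice} of $\cE$ is a $p$-torsion free crystal $L$ with
$\Q\otimes L=\cE$, and its \emph{reduction} is $L_X=L/pL$. Every isocrystal has
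a lattice. Any two lattices satisfy $p^aL\subset L'\subset p^{-a}L$ for some
$a$, and their sum and intersection are lattices. Moreover $F^*L$ is a lattice
of $F^*\cE$, with reduction $F^*L_X$.

\medskip

The word \emph{semistable} will mean torsion free and slope semistable as a
sheaf. A sheaf is \emph{strongly semistable} if all its iterated Frobenius
pullbacks are semistable. A crystal $G$ over $k$ is \emph{$\nabla$-semistable}
if it is torsion free and $\mu(B)\le\mu(G)$ for all non-zero subcrystals $B$.
Cartier descent shows that
\begin{equation}\label{cartier}
G\text{ semistable}\ \Longrightarrow\ F^*G\text{ is $\nabla$-semistable.}
\end{equation}

In the category of coherent sheaves modulo those supported in codimension
$\ge2$, let $\cS$ be the full subcategory of objects of degree $0$ without
subobjects of positive degree. It is abelian and closed under extensions, and
its objects have finite length. Its simple objects correspond to the slope
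stable reflexive sheaves of degree $0$ (see \cite[\S1.6]{HL}). For $G\in\cS$ we
write $\JH(G)$ for the multiset of the reflexive sheaves which occur as its
simple factors. A subsheaf of degree $0$ of an object of $\cS$ lies in $\cS$,
and so does the quotient.

\medskip

Besides these standard facts, we use three theorems.

\begin{thm}[{Ogus \cite[Thm.~0.7.2]{Og2}, \cite[Cor.~4.10]{Og1}}]\label{ogus}
The category $\Conv(X/K)$ of convergent isocrystals embeds into
$\Crys(X/W)_\Q$ by an exact fully faithful functor compatible with $F^*$. The
functor $F^*$ is an equivalence from $\Conv(X/K)$ to itself.
\end{thm}

Thus a convergent isocrystal $\cE$ has \emph{divisions} $\cE^{(n)}$, with
$\cE^{(0)}=\cE$ and $F^*\cE^{(n+1)}=\cE^{(n)}$. Also, $\cE$ is constant if and
only if $F^*\cE$ is.

\begin{thm}[{Esnault--Mehta \cite[Thm.~1.1]{EM}}]\label{em}
Suppose that $\pi_1^{\text{\rm\'et}}(X)=1$. If $(A_i)_{i\ge0}$ are coherent
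sheaves on $X$ with $A_i\cong F^*A_{i+1}$, then $A_0$ is a direct sum of copies
of $\cO_X$.
\end{thm}

Such a sequence is automatically locally free, that is, it is a stratified
bundle (\cite[Thm.~1.3]{Gie}, \cite[Lem.~6]{dS}).

\begin{thm}[{Ramanan--Ramanathan \cite[Thm.~3.23]{RR}; see also
\cite[\S6]{Lan}}]\label{rr}
The tensor product of two strongly semistable sheaves is semistable modulo its
torsion.
\end{thm}

\section{Statement of the main results}

The first result is a criterion for constancy. It is \cite[Thm.~2.6]{ES} with
``strongly semistable'' weakened to ``semistable''.

\begin{thm}\label{thm1}
Suppose that $\pi_1^{\text{\rm\'et}}(X)=1$, and let $\cE\in\Conv(X/K)$. If every
division $\cE^{(n)}$ has a lattice with semistable reduction, then $\cE$ is
constant.
\end{thm}

For $r\ge4$, let $N(r)$ be the maximum of $\mathrm{lcm}(a,b)$ over all
$a,b\ge1$ with $a+b\le r$. Put
\[
\delta(1)=+\infty,\qquad\delta(2)=2,\qquad\delta(3)=1,\qquad
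\delta(r)=1/N(r)\quad(r\ge4).
\]
The second result is \cite[Thm.~2.8]{ES}, with its four cases written as one.

\begin{thm}\label{thm2}
Suppose that $\pi_1^{\text{\rm\'et}}(X)=1$ and
$\mu_{\max}(\Omega^1_X)<\delta(r)$. Then every $\cE\in\Conv(X/K)$ whose
irreducible constituents have rank $\le r$ is constant.
\end{thm}

Part (1) of Theorem~\ref{intro} is the case $r=1$. Part (2) follows because
$\delta(r)>0$ for all $r$.

\section{Proof of Theorem \ref{thm1}}

We begin by comparing two lattices $L,L'$ of the same isocrystal. For $j\in\Z$,
put
\begin{equation}\label{Bj}
B_j=\mathrm{Im}(L\cap p^{-j}L'\to L_X),\qquad
B'_j=\mathrm{Im}(L'\cap p^{-j}L\to L'_X).
\end{equation}
These are finite increasing filtrations of $L_X$ and $L'_X$ by subcrystals.

\begin{lem}\label{lem:two}
\begin{itemize}
\item[(1)] We have $[L_X]=[L'_X]$ in $K_0(X)$.
\item[(2)] If $L_X$ is semistable of degree $0$ and $L'_X$ is
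$\nabla$-semistable, then $L'_X$ is semistable and $\JH(L_X)=\JH(L'_X)$.
\end{itemize}
\end{lem}

\begin{proof}
Both $B_j/B_{j-1}$ and, after multiplication by $p^{-j}$, $B'_{-j}/B'_{-j-1}$
are equal to
\[
\frac{L\cap p^{-j}L'}{(pL\cap p^{-j}L')+(L\cap p^{1-j}L')}.
\]
So the two filtrations have the same graded pieces in opposite order. This
gives (1), and also $[B_j]=[L'_X/B'_{-j-1}]$.

In case (2) we get $\deg B_j=-\deg B'_{-j-1}$. Neither degree is positive, so
both vanish. The common graded pieces therefore lie in $\cS$, and (2) follows.
\end{proof}

For the rest of this section we suppose that $\pi_1^{\text{\rm\'et}}(X)=1$.

\begin{prop}\label{prop:unip}
Let $\cE\in\Conv(X/K)$, and let $L_n$ be a lattice of $\cE^{(n)}$ with
semistable reduction $G_n$, for each $n\ge0$. Then for large $n$ the sheaf $G_n$
is an iterated extension of copies of $\cO_X$.
\end{prop}

\begin{proof}
Both $L_n$ and $F^*L_{n+1}$ are lattices of $\cE^{(n)}$. By
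Lemma~\ref{lem:two}\,(1),
\begin{equation}\label{K0}
[G_n]=[F^*G_{n+1}].
\end{equation}
In particular $\deg G_n=p\deg G_{n+1}$ for all $n$, so all these degrees are
zero. By \eqref{cartier} and Lemma~\ref{lem:two}\,(2), the sheaf $F^*G_{n+1}$ is
semistable and has the same factors as $G_n$. Pulling back a Jordan--H\"older
filtration of $G_{n+1}$, we find that $F^*A\in\cS$ for every
$A\in\JH(G_{n+1})$, and that
\[
\JH(G_n)=\coprod_{A\in\JH(G_{n+1})}\JH(F^*A).
\]
Hence the cardinality of $\JH(G_n)$ is non-increasing in $n$. Let $n_0$ be such
that it is constant for $n\ge n_0$.

For $n\ge n_0$, each $F^*A$ above is simple in $\cS$, and it is reflexive
because $F$ is flat. So $F^*$ maps $\JH(G_{n+1})$ bijectively onto $\JH(G_n)$.
Every member of $\JH(G_n)$ is thus the first term of a sequence as in
Theorem~\ref{em}. Being stable, it is isomorphic to $\cO_X$.

Consequently, for $n\ge n_0$, the sheaf $G_n$ has a filtration whose graded
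pieces are the ideal sheaves of closed subschemes $Z_{n,1},\dots,Z_{n,r}$ of
codimension $\ge2$, where $r$ is the rank of $\cE$. It remains to show that
$T_n=\bigoplus_i\cO_{Z_{n,i}}$ is zero. Since $[G_n]=r[\cO_X]-[T_n]$, equation
\eqref{K0} shows that $T_n$ and $F^*T_{n+1}$ have the same Hilbert polynomial.

Now $F^*$ preserves supports, and it multiplies lengths at a point of
codimension $c$ by $p^c$. If $T_n\ne0$ has support of codimension $c$, then so
does $T_{n+1}$, and its multiplicity is that of $T_n$ divided by $p^c$. This
cannot go on indefinitely, because multiplicities are positive integers.
\end{proof}

For a crystal $M$, put $H^1(M)=\mathrm{Ext}^1_{\Crys(X/W)}(\cO,M)$. Reduction
modulo $p^n$ identifies extensions of $\cO$ by $\cO_n$ with extensions of
$\cO_n$ by itself on $X/W_n$. Hence $H^1(\cO_n)=H^1_{\crys}(X/W_n)$, and
likewise $H^1(\cO)=H^1_{\crys}(X/W)$.

\begin{lem}\label{lem:H1}
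We have $H^1(\cO)=0$. Moreover there are integers $N,a\ge1$ such that the map
$H^1(\cO_N)\to H^1(\cO_1)$ is zero and $(F^*)^a$ annihilates $H^1(\cO_1)$.
\end{lem}

\begin{proof}
A line bundle of prime order $\ell\ne p$ would define a connected \'etale
covering of degree $\ell$. So the Picard variety of $X$ is zero. The $W$-module
$H^1_{\crys}(X/W)$ is free of rank twice the dimension of that variety
\cite[II, 3.11.2]{Ill}, so it vanishes. It is also the inverse limit of the
modules $H^1(\cO_n)$, which have finite length. By the Mittag-Leffler property,
their images in $H^1(\cO_1)$ are eventually zero. This gives $N$.

The part of $H^1(X,\cO_X)$ on which Frobenius is bijective is
$H^1_{\text{\rm\'et}}(X,\mathbb F_p)\otimes k=0$, by Artin--Schreier theory and
\cite[\S14]{Mum}. So some power $(F^*)^{a-1}$ annihilates $H^1(X,\cO_X)$. An
extension of $\cO_1$ by itself over $k$ then splits as an extension of sheaves
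after $a-1$ pullbacks, and as an extension of crystals after one more.
\end{proof}

\begin{prop}\label{prop:const}
If $\cE\in\Conv(X/K)$ has a lattice $L$ such that the sheaf $L_X$ is an iterated
extension of copies of $\cO_X$, then $\cE$ is constant.
\end{prop}

\begin{proof}
Let $r$ be the rank of $\cE$. By Theorem~\ref{ogus}, we may replace $(\cE,L)$ by
its Frobenius pullback finitely many times. The choice of $a$ has the following
consequence.
\begin{itemize}
\item[$(*)$] If $M\to M''$ is a surjection of crystals with kernel $\cO_1^s$,
then any morphism $\cO^t\to M''$ lifts to $M$ after $a$ Frobenius pullbacks.
\end{itemize}
Indeed, the obstruction to lifting lies in $H^1(\cO_1)^{st}$.

After one pullback, $L_X$ is an iterated extension of copies of $\cO_1$ as a
crystal. By $(*)$, further pullbacks split these extensions one at a time. So we
may assume that $L_X\cong\cO_1^r$.

Suppose that $u_n\colon\cO^r\to L/p^n$ induces an isomorphism
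$\cO_n^r\cong L/p^n$. Any lift $u_{n+1}\colon\cO^r\to L/p^{n+1}$ then induces an
isomorphism $\cO_{n+1}^r\cong L/p^{n+1}$, because it does so modulo $p$ and $L$
is $p$-torsion free. The kernel of $L/p^{n+1}\to L/p^n$ is $L_X$, so by $(*)$ a
lift exists after $a$ pullbacks. We may therefore assume that $u_N$ exists.

For $n\ge N$, no further pullback is needed. Consider the commutative diagram
with exact rows
\[
\begin{CD}
0@>>>L/p^n@>{p^n}>>L/p^{2n}@>>>L/p^n@>>>0\\
@.@VVV@VVV@|\\
0@>>>L/p@>{p^n}>>L/p^{n+1}@>>>L/p^n@>>>0.
\end{CD}
\]
It shows that the obstruction to lifting $u_n$ comes from $H^1(L/p^n)^r$ by the
map $H^1(L/p^n)\to H^1(L/p)$. Via $u_n$, this map is a direct sum of copies of
$H^1(\cO_n)\to H^1(\cO_1)$, which is zero. So $u_n$ lifts, and in the limit we
obtain an isomorphism $\cO^r\cong L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Propositions~\ref{prop:unip} and~\ref{prop:const}, some $\cE^{(n)}$ is
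constant. Hence so is $\cE=(F^*)^n\cE^{(n)}$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

The fundamental group plays no role in this section until the final proof.

Let $L$ be a lattice and $T$ the torsion subsheaf of $L_X$. It is horizontal,
since $fe=0$ implies $f^2\nabla e=0$. Let $L^+\subset p^{-1}L$ be the preimage
of $T\subset L_X\cong p^{-1}L/L$. This is a lattice containing $L$, and
$L^+/L\cong T$.

The first lemma is the usual passage to a reflexive hull (compare
\cite[\S1]{Shi}).

\begin{lem}\label{lem:tf}
Every isocrystal has a lattice with torsion free reduction.
\end{lem}

\begin{proof}
It suffices to show that the chain $L\subset L^+\subset L^{++}\subset\cdots$ is
stationary. We check this on a connected affine open subset with smooth lift
$\mathrm{Spf}\,A$. Then $A$ is a regular domain. The module $L[1/p]$ is
projective over $A[1/p]$, as it carries a connection in characteristic zero, so
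$L$ is a torsion free $A$-module. All members of the chain agree at the primes
of height one of $A$. They are therefore contained in the finite $A$-module
$L^{\vee\vee}$.
\end{proof}

The second is an elementary case of the divisibility of Chern classes noted in
\cite[\S2.3]{ESChern}.

\begin{lem}\label{lem:div}
Let $M$ be a crystal on $X/W_m$ which is locally free outside a closed subset of
codimension $\ge2$. Then $p^m$ divides $\deg(M/pM)$.
\end{lem}

\begin{proof}
The intersection of $X$ with $d-1$ general hyperplanes is a smooth connected
curve $C$ avoiding that subset, and $\deg(M/pM)$ is the degree of $M/pM$ on $C$.
Lift $C$ to a smooth projective curve $\tilde C$ over $W_m$. The determinant of
the value of $M|_C$ on $\tilde C$ is a line bundle with a connection, so its
Atiyah class vanishes. Under the trace isomorphism
$H^1(\tilde C,\Omega^1_{\tilde C/W_m})\cong W_m$, this class is the degree, up
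to sign.
\end{proof}

For a crystal $M$ killed by a power of $p$, put
$\deg M=\sum_i\deg(p^iM/p^{i+1}M)$. By the Schreier refinement theorem, any
finite filtration with graded pieces killed by $p$ gives the same sum. Hence
$\deg$ is additive on exact sequences.

\begin{prop}\label{prop:min}
Every isocrystal on $X$ has a lattice whose reduction is $\nabla$-semistable of
degree $0$.
\end{prop}

\begin{proof}
Let $r$ be the rank, and fix a lattice $L$ with $L_X$ torsion free. For every
$m$, the crystal $L/p^m$ is locally free wherever $L_X$ is. So $\deg L_X=0$ by
Lemma~\ref{lem:div}, and by Lemma~\ref{lem:two}\,(1) the same holds for every
other lattice. Let $c\ge1$ be an integer which bounds the degrees of all
subsheaves of $L_X$ from above. We claim that
\begin{equation}\label{bound}
\deg(L/L')\ge-rc^3\qquad\text{for every lattice }L'\subset L.
\end{equation}

Define $B_j\subset L_X$ by \eqref{Bj}. The graded pieces of the $p$-adic
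filtration of $L/L'$ are the $L_X/B_j$ for $j\ge0$. Hence
\[
\deg(L/L')=-\sum_{j\ge0}\deg B_j.
\]
Suppose that $B_j$ and $B_{j+m-1}$ have the same rank and the same degree. Then
$B_j,\dots,B_{j+m-1}$ are equal and locally free on an open subset $U$ whose
complement has codimension $\ge2$. Let $M$ be the image of $L\cap p^{-j}L'$ in
$L/p^m$, and put $M^i=M\cap p^i(L/p^m)$. For $0\le i<m$ we have
$M^i/M^{i+1}=B_{j+i}$, and the map $p^i\colon M/M^1\to M^i/M^{i+1}$ is the
inclusion $B_j\subset B_{j+i}$. On $U$ these maps are bijective. It follows that
on $U$ we have $M^i=p^iM$, that $M$ is flat over $W_m$, and that $M/pM=B_j$. So
$M$ is locally free on $U$, and Lemma~\ref{lem:div} gives $p^m\mid\deg B_j$. If
$\deg B_j>0$, this forces $m<p^m\le c$.

The pair $(\mathrm{rank}\,B_j,\deg B_j)$ takes at most $rc$ values with positive
degree. We have just seen that each of them occurs for at most $c$ indices $j$,
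and each such index contributes at most $c$ to the sum. This proves
\eqref{bound}.

Now choose a lattice $L'\subset L$ for which $\deg(L/L')$ is minimal, and which
is maximal for inclusion among such lattices. If $B\subset L'_X$ is a subcrystal
and $L''\subset L'$ is its preimage, then
\[
\deg(L/L'')=\deg(L/L')+\deg(L'_X/B)=\deg(L/L')-\deg B.
\]
By minimality, $\deg B\le0$.

It remains to see that $L'_X$ is torsion free. The natural map from the torsion
sheaf $(L')^+/L'$ to $p^{-1}L/L\cong L_X$ is zero, so $(L')^+\subset L$. A
torsion sheaf has degree $\ge0$, so $\deg(L/(L')^+)\le\deg(L/L')$. By the choice
of $L'$, we get $(L')^+=L'$.
\end{proof}

The hypothesis on $\Omega^1_X$ is used only in the next proposition.

\begin{prop}\label{prop:mr}
If $\mu_{\max}(\Omega^1_X)<\delta(r)$, then every $\nabla$-semistable crystal
over $k$ of degree $0$ and rank $\le r$ is semistable.
\end{prop}

\begin{proof}
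Let $G$ be $\nabla$-semistable, of any degree, but not semistable. Let
$H_1,\dots,H_t$ be the Harder--Narasimhan factors of the sheaf $G$, in order of
decreasing slope. The subsheaf $H_1$ is not horizontal, so $\nabla$ induces a
non-zero linear map $H_1\to(G/H_1)\otimes\Omega^1_X$. For some $i>1$, this gives
a non-zero map $T_X\to\cH om(H_1,H_i)$. If $\cH om(H_1,H_i)$ is semistable, then
its slope is at least $\mu_{\min}(T_X)=-\mu_{\max}(\Omega^1_X)$, and hence
\begin{equation}\label{gap}
0<\mu(H_1)-\mu(H_i)\le\mu_{\max}(\Omega^1_X)<\delta(r).
\end{equation}

Suppose first that $r\le3$, $\deg G=0$ and $\mathrm{rank}\,G\le r$. One of
$H_1,H_i$ has rank $1$, so $\cH om(H_1,H_i)$ is semistable and \eqref{gap}
holds. If $G$ has rank $2$, the difference of slopes is at least $2$. If $G$ has
rank $3$, it is at least $1$ when $t=3$ and at least $3/2$ when $t=2$. Each case
contradicts \eqref{gap}.

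For $r\ge4$, we prove the assertion for all degrees, by induction on the rank
$s\le r$ of $G$. By the induction hypothesis and \eqref{cartier}, semistable
sheaves of rank $<s$ are strongly semistable. This applies to $H_1^\vee$ and
$H_i$. So $\cH om(H_1,H_i)$ is semistable by Theorem~\ref{rr}, and \eqref{gap}
holds. But the difference of slopes is at least
$1/\mathrm{lcm}(\mathrm{rank}\,H_1,\mathrm{rank}\,H_i)\ge\delta(r)$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
If $\cE$ has rank $\le r$, then so do its divisions. By
Propositions~\ref{prop:min} and~\ref{prop:mr}, each of them has a lattice with
semistable reduction. So $\cE$ is constant by Theorem~\ref{thm1}.

In general, this shows that $\cE$ is an iterated extension of constant
isocrystals. Extensions of $\Q\otimes\cO$ by itself are classified by
$\Q\otimes H^1(\cO)$, which vanishes by Lemma~\ref{lem:H1}. Hence $\cE$ is
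constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber} P.~Berthelot, \emph{Cohomologie cristalline des sch\'emas de
caract\'eristique $p>0$}, Lecture Notes in Math.\ 407, Springer, 1974.

\bibitem{BO} P.~Berthelot, A.~Ogus, \emph{Notes on crystalline cohomology},
Princeton Univ.\ Press, 1978.

\bibitem{dS} J.~P.~dos Santos, \emph{Fundamental group schemes for stratified
sheaves}, J.~Algebra 317 (2007), 691--713.

\bibitem{EM} H.~Esnault, V.~Mehta, \emph{Simply connected projective manifolds
in characteristic $p>0$ have no nontrivial stratified bundles}, Invent.\ Math.\
181 (2010), 449--465, together with the authors' erratum.

\bibitem{ES} H.~Esnault, A.~Shiho, \emph{Convergent isocrystals on simply
connected varieties}, Ann.\ Inst.\ Fourier 68 (2018), 2109--2148. Statement
numbers refer to arXiv:1503.04243.

\bibitem{ESChern} H.~Esnault, A.~Shiho, \emph{Chern classes of crystals},
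Trans.\ Amer.\ Math.\ Soc.\ 371 (2019), 1333--1358; arXiv:1511.06874.

\bibitem{Gie} D.~Gieseker, \emph{Flat vector bundles and the fundamental group
in non-zero characteristics}, Ann.\ Scuola Norm.\ Sup.\ Pisa (4) 2 (1975),
1--31.

\bibitem{Gro} A.~Grothendieck, \emph{Repr\'esentations lin\'eaires et
compactification profinie des groupes discrets}, Manuscripta Math.\ 2 (1970),
375--396.

\bibitem{HL} D.~Huybrechts, M.~Lehn, \emph{The geometry of moduli spaces of
sheaves}, 2nd ed., Cambridge Univ.\ Press, 2010.

\bibitem{Ill} L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie
cristalline}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) 12 (1979), 501--661.

\bibitem{Katz} N.~Katz, \emph{Nilpotent connections and the monodromy theorem},
Publ.\ Math.\ IH\'ES 39 (1970), 175--232.

\bibitem{Kol} J.~Koll\'ar, \emph{Polynomials with integral coefficients,
equivalent to a given polynomial}, Electron.\ Res.\ Announc.\ Amer.\ Math.\
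Soc.\ 3 (1997), 17--27.

\bibitem{Lan} A.~Langer, \emph{Semistable sheaves in positive characteristic},
Ann.\ of Math.\ 159 (2004), 251--276.

\bibitem{LanLie} A.~Langer, \emph{Semistable modules over Lie algebroids in
positive characteristic}, Doc.\ Math.\ 19 (2014), 509--540.

\bibitem{Lgt} S.~Langton, \emph{Valuative criteria for families of vector
bundles on algebraic varieties}, Ann.\ of Math.\ 101 (1975), 88--110.

\bibitem{Mal} A.~Mal\v{c}ev, \emph{On isomorphic matrix representations of
infinite groups}, Mat.\ Sb.\ 8 (1940), 405--422.

\bibitem{MR} V.~Mehta, A.~Ramanathan, \emph{Homogeneous bundles in
characteristic $p$}, Lecture Notes in Math.\ 997, Springer, 1983, 315--320.

\bibitem{Mum} D.~Mumford, \emph{Abelian varieties}, Oxford Univ.\ Press, 1970.

\bibitem{Og1} A.~Ogus, \emph{$F$-isocrystals and de Rham cohomology II:
convergent isocrystals}, Duke Math.\ J.\ 51 (1984), 765--850.

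\bibitem{Og2} A.~Ogus, \emph{The convergent topos in characteristic $p$}, The
Grothendieck Festschrift III, Birkh\"auser, 1990, 133--162.

\bibitem{RR} S.~Ramanan, A.~Ramanathan, \emph{Some remarks on the instability
flag}, T\^ohoku Math.\ J.\ 36 (1984), 269--291.

\bibitem{Shi} A.~Shiho, \emph{A note on convergent isocrystals on simply
connected varieties}, arXiv:1411.0456.

\end{thebibliography}
\end{document}
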